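\documentclass[12pt,a4paper]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheoremstyle{break}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{\newline}{}
\newtheoremstyle{break1}{\topsep}{\topsep}{}{}{\bfseries}{}{\newline}{}
\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{break1}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HB}{\mathrm{Hol}(\B^n,\C^n)}
\newcommand{\HO}{\mathcal{H}_0}
\newcommand{\M}{\mathcal{M}_n}
\newcommand{\So}{\mathcal{S}_n^0}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

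\begin{document}

\renewcommand{\thefootnote}{}
\begin{center}
{\Large\bf A second--order maximum principle for\\[2mm]
the Loewner equation in higher dimensions}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}
\footnotetext{Mathematics Subject Classification (2020)\quad Primary 32H02 $\cdot$ 30C50 $\cdot$ 49K15}

\begin{abstract}
\noindent We prove a second--order maximum principle for extremal problems in the class $\So$ of maps with parametric representation on the unit ball of $\C^n$. It contains Roth's version of Pontryagin's maximum principle, shows that his nondegeneracy hypothesis holds automatically, and adds new necessary conditions. For the coefficient functionals $a_m$, $m\ge3$, the Koebe map satisfies Pontryagin's condition but violates the new ones. Hence the Bieberbach bound $|a_m|\le m$ fails in $\So$ for all $n\ge2$ and all $m\ge3$, which answers a question of Bracci and Roth. We also show that, in contrast to dimension one, Pontryagin's condition for a coefficient functional does not imply extremality, even if all other coefficients are kept fixed.
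\end{abstract}

\section{Introduction}

We write $\B^n$ for the Euclidean unit ball of $\C^n$, and we give $\HB$ the topology defined by the norms $\|g\|_r:=\max_{\|z\|\le r}\|g(z)\|$, $0<r<1$. The normalized holomorphic maps form the affine space $\id+\HO$, where
$$\HO:=\{g\in\HB \,:\, g(0)=0,\ dg_0=0\}.$$
For $n\ge2$ the univalent ones among them do not form a compact family. Extremal problems are therefore usually posed in the compact subclass $\So$ of Graham, Hamada and Kohr \cite{GHK,GK}.

\medskip

Roth \cite{Ro15} proved that extremal functions in $\So$ obey Pontryagin's maximum principle. A different variational method is due to Bracci, Graham, Hamada and Kohr \cite{BGHK}. Later work has produced explicit support points \cite{Br,HK} and has compared the maximum principle with Schiffer's differential equation \cite{Ro17}. To our knowledge, no second--order condition has been available for $n\ge2$. In this paper we establish such conditions, and we show that they are needed even for the simplest coefficient problems.

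\begin{definition}
Let
$$\M:=\{h\in-\id+\HO \,:\, \Re\langle h(z),z\rangle\le0\text{ on }\B^n\}.$$
A \textit{Herglotz vector field} is a Borel map $G:[0,\infty)\to\M$, $t\mapsto G_t$. Its \textit{evolution family} $(\varphi_{s,t})_{0\le s\le t}$ is determined by
$$\frac{\partial}{\partial t}\varphi_{s,t}=G_t\circ\varphi_{s,t}\quad\text{for a.e. }t\ge s,\qquad\varphi_{s,s}=\id .$$
We put $\varphi_t:=\varphi_{0,t}$ and $f^G:=\lim_{t\to\infty}e^t\varphi_t$. The set of all maps $f^G$ is denoted by $\So$.
\end{definition}

The set $\M$ is compact and convex, and all maps $\varphi_{s,t}$ and $f^G$ are univalent, see \cite[Chapters 6 and 8]{GK}. We regard elements of $\HB$ also as vector fields and write
$$\partial_Xu:=du\cdot X,\qquad[X,Y]:=\partial_XY-\partial_YX,\qquad\varphi_t^*X:=[d\varphi_t]^{-1}\cdot(X\circ\varphi_t).$$
Our starting point is an expansion of $f^G$ with respect to $G$.

\begin{theorem}[A second--order variational formula in $\So$]\label{thm:var}
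Let $F=f^G$, $T>0$ and $0<r<R<1$. There is a constant $C$ with the following property. If $\tilde G$ is a Herglotz vector field which agrees with $G$ for $t>T$, and if $D_t:=\tilde G_t-G_t$ and $|D|:=\int_0^T\|D_t\|_R\,dt$, then $f^{\tilde G}=F+I_1+I_2+I_3$, where
$$I_1=\int_0^T\partial_{\varphi_t^*D_t}F\,dt,\qquad I_2=\int_0^T\!\!\int_0^t\partial_{\varphi_s^*D_s}\partial_{\varphi_t^*D_t}F\,ds\,dt,$$
and $\|I_j\|_r\le C|D|^j$ for $j=1,2,3$.
\end{theorem}

For needle variations, the term $I_1$ gives the formula of \cite[Theorem 1.3]{Ro15}. We apply Theorem \ref{thm:var} to functionals $\Phi$ which are \textit{holomorphic} near $F$, that is, continuous on a neighborhood of $F$ in $\HB$ and holomorphic on complex lines. The complex differentiable functionals of \cite{Ro15} have this property. We denote by $L$ the first derivative of $\Phi$ at $F$ and by $\Phi''$ the second, which is a symmetric bilinear form.

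\begin{definition}
Let $\Phi$ be holomorphic near $F\in\So$. We call $F$ \textit{locally extremal} for $\Phi$ if $\Re\Phi(f)\le\Re\Phi(F)$ for all $f\in\So$ in some neighborhood of $F$. We call $\Phi$ \textit{nontrivial} at $F$ if it is not constant on any neighborhood of $F$ in $\id+\HO$.
\end{definition}

Since $\So$ is connected, a functional which is holomorphic near $\So$ and not constant on $\So$ is nontrivial at every point of $\So$. For $F=f^G$ and $V,W\in\HB$ we define
\begin{align*}
L_t(V)&:=L\big(\partial_{\varphi_t^*V}F\big),\\
Q_{s,t}(V,W)&:=L\big(\partial_{\varphi_s^*V}\partial_{\varphi_t^*W}F\big)+\Phi''\big(\partial_{\varphi_s^*V}F,\partial_{\varphi_t^*W}F\big).
\end{align*}
Pontryagin's condition at time $t$ reads
\begin{equation}\label{eq:pmp}
\Re L_t(h)\le\Re L_t(G_t)\qquad\text{for all }h\in\M .
\end{equation}
The next quantity measures how fast $\M$ bends away from this supporting hyperplane in a given direction.

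\begin{definition}[Curvature]
Suppose that (\ref{eq:pmp}) holds at time $t$. For $V\in\HB$ let
$$\kappa_t(V):=\inf\ \limsup_{\eps\to0+}\frac{\Re L_t(G_t-h^\eps)}{\eps^2}\in[0,\infty].$$
The infimum runs over all families $h^\eps\in\M$ with $(h^\eps-G_t)/\eps\to V$ as $\eps\to0+$, and $\inf\emptyset:=\infty$.
\end{definition}

Recall that a \textit{support point} of $\M$ maximizes the real part of a continuous linear functional which is not constant on $\M$. The following is our main result.

\begin{theorem}[The second--order maximum principle]\label{thm:main}
Let $F\in\So$ be locally extremal for a functional $\Phi$ which is holomorphic near $F$ and nontrivial at $F$. Let $G$ be any Herglotz vector field with $F=f^G$.
\begin{itemize}
\item[(a)] The derivative $L$ is not constant on $\So$.
\item[(b)] For a.e.~$t\ge0$, condition (\ref{eq:pmp}) holds and $G_t$ is a support point of $\M$.
\item[(c)] For every $T>0$ and every bounded Borel map $[0,T]\ni t\mapsto V_t\in\HB$,
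$$\Re\int_0^T\!\!\int_0^tQ_{s,t}(V_s,V_t)\,ds\,dt\le\int_0^T\kappa_t(V_t)\,dt .$$
\item[(d)] Let $V,W\in\HB$, and suppose that $\kappa_t(V)=\kappa_t(-V)=0$ for a.e.~$t$ in an open interval $I\subseteq(0,\infty)$. Then
$$\Re L_t\Big([V,W]+\tfrac12\big[V,[V,G_t]\big]\Big)\le\kappa_t(W)\qquad\text{for a.e. }t\in I .$$
\end{itemize}
\end{theorem}

Condition (\ref{eq:pmp}) is \cite[Theorem 1.4]{Ro15}. The support point property is proved in \cite[Theorem 1.5]{Ro15} under the assumption that $L$ is not constant on $\So$. Part (a) removes this assumption. It extends to $\So$ a one--variable observation of Kirwan \cite{Ki}, from which we take the idea of using rotations and dilations.

\medskip

Parts (c) and (d) are the second--order conditions. In one variable, second variations have been studied by other methods, see \cite{DS,CSS,PV}. Our tools have models in finite--dimensional control theory. Theorem \ref{thm:var} is a Volterra expansion in the style of the chronological calculus of Agrachev and Gamkrelidze (see \cite{AS}). The curvature $\kappa_t$ is a second--order epi--derivative (see \cite[Chapter 13]{RW}, and \cite{FT} for curved control sets). Part (d) is a condition of Goh--Legendre--Clebsch type, obtained by Goh's integration by parts \cite{Goh}.

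\medskip

To see that these conditions go beyond (\ref{eq:pmp}), let $a_m(f)$ be the coefficient of $z_1^m$ in the first component of $f$, and consider the Koebe map
$$K(z):=(k(z_1),z_2,\ldots,z_n),\qquad k(\zeta):=\frac{\zeta}{(1-\zeta)^2}.$$
It is generated by the time--independent field $-[dK]^{-1}K$, and $a_m(K)=m$. The bound $|a_m|\le m$ holds on $\So$ if $n=1$ by de Branges' theorem \cite{dB}, and for every $n$ if $m=2$ \cite{GHK}. Bracci and Roth \cite[Section 7]{BR} asked whether it holds for $n=2$ and $m\ge3$, as a higher--dimensional form of the Bieberbach conjecture. The answer is negative for every such $m$.

\begin{theorem}\label{thm:bieb}
Let $n\ge2$ and $m\ge3$.
\begin{itemize}
\item[(a)] For $\Phi=a_m$, the Koebe map $K$ and the field $-[dK]^{-1}K$ satisfy (\ref{eq:pmp}) for all $t\ge0$, but they violate condition (d) of Theorem \ref{thm:main}. Hence every neighborhood of $K$ contains maps $f\in\So$ with $\Re a_m(f)>m$.
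\item[(b)] There is a constant $c>0$, independent of $n$ and $m$, such that
$$\max_{f\in\So}|a_m(f)|\ge(1+c)\,m .$$
\end{itemize}
\end{theorem}

Our last result concerns sufficiency. For $n=1$ and $\Phi=a_m$, condition (\ref{eq:pmp}) is equivalent to Schiffer's equation together with its positivity condition. By Teichm\"uller's coefficient theorem it then implies extremality among the functions with the same $a_2,\ldots,a_{m-1}$, see \cite{Ro17}. Roth \cite[Problem 2.6]{Ro17} asked for a necessary condition for coefficient problems in $\So$ which is likewise sufficient under suitable side conditions, and he put forward (\ref{eq:pmp}) as a candidate. We show that no side conditions on the other coefficients make (\ref{eq:pmp}) sufficient.

\begin{theorem}\label{thm:teich}
Let $n\ge2$, let $\Phi(f)$ be the coefficient of $z_2^3$ in the first component of $f$, and let
$$F(z):=\Big(z_1+\frac{8}{3\sqrt3}\,z_2^3,\,z_2,\ldots,z_n\Big),\qquad G_t:=-[dF]^{-1}F .$$
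Then $F=f^G\in\So$, and (\ref{eq:pmp}) holds for all $t\ge0$. Nevertheless, there is $\delta>0$ such that $F+P\in\So$ for every $P\in\HO$ with $\sup_{z\in\B^n}\|dP_z\|\le\delta$.
\end{theorem}

In particular, the coefficient $\Phi(F)$ can be increased within $\So$ without changing any other Taylor coefficient of $F$.

\medskip

Section \ref{sec:2} contains the proof of Theorem \ref{thm:var}, and Section \ref{sec:3} that of Theorem \ref{thm:main}. In Section \ref{sec:4} we estimate the curvature at the generator of the Koebe map and deduce Theorem \ref{thm:bieb}. Theorem \ref{thm:teich} is proved in Section \ref{sec:5}.

\section{Second variations in $\So$}\label{sec:2}

\begin{remark}\label{rem:facts}
We use the following standard facts from \cite[Chapter 8]{GK}.
\begin{itemize}
\item[(a)] We have $\|\varphi_{s,t}(z)\|\le\|z\|$ and $\varphi_{s,t}\circ\varphi_s=\varphi_t$. The map $\varphi_{s,t}(z)$ is locally Lipschitz in $(s,t)$, locally uniformly in $z$. For fixed $t$,
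$$\frac{\partial}{\partial s}\varphi_{s,t}=-d\varphi_{s,t}\cdot G_s\quad\text{on }\B^n\text{ for a.e. }s\le t.$$
\item[(b)] The limits $f_s:=\lim_{t\to\infty}e^t\varphi_{s,t}$ exist and satisfy $f_s=f_t\circ\varphi_{s,t}$.
\item[(c)] If $g\in\So$, then $e^Tg\circ\varphi_T\in\So$. Indeed, one follows $G$ up to time $T$ and then a field generating $g$.
\item[(d)] If $f\in\id+\HO$ is locally biholomorphic and $h:=-[df]^{-1}f\in\M$, then the time--independent field $h$ generates $f$, and $f\circ\varphi_t=e^{-t}f$. In particular, $\id+\eps P\in\So$ for each polynomial $P\in\HO$ and all small $\eps\in\C$.
\end{itemize}
\end{remark}

The chain rule gives
\begin{equation}\label{eq:rules}
\begin{gathered}
(\partial_Xu)\circ\varphi_t=\partial_{\varphi_t^*X}(u\circ\varphi_t),\qquad\varphi_t^*[X,Y]=[\varphi_t^*X,\varphi_t^*Y],\\
\partial_X\partial_Y-\partial_Y\partial_X=\partial_{[X,Y]} .
\end{gathered}
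\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $(\tilde\varphi_{s,t})$ be the evolution family of $\tilde G$. For $s\le t$ and $u\in\HB$ put
$$A_{s,t}u:=\partial_{D_s}(u\circ\varphi_{s,t}).$$
By Remark \ref{rem:facts} (a), the function $s\mapsto u\circ\varphi_{s,t}\circ\tilde\varphi_s(z)$ is Lipschitz on $[0,t]$, with derivative $(A_{s,t}u)(\tilde\varphi_s(z))$ almost everywhere. Therefore
\begin{equation}\label{eq:duhamel}
u\circ\tilde\varphi_t=u\circ\varphi_t+\int_0^t(A_{s,t}u)\circ\tilde\varphi_s\,ds .
\end{equation}
As $\tilde G$ and $G$ agree after time $T$, we have $f^{\tilde G}=f_T\circ\tilde\varphi_T$ and $F=f_T\circ\varphi_T$. Three applications of (\ref{eq:duhamel}) yield
\begin{align*}
f^{\tilde G}=F&+\int_0^T(A_{t,T}f_T)\circ\varphi_t\,dt+\int_0^T\!\!\int_0^t(A_{s,t}A_{t,T}f_T)\circ\varphi_s\,ds\,dt\\
&+\int_0^T\!\!\int_0^t\!\!\int_0^s(A_{\sigma,s}A_{s,t}A_{t,T}f_T)\circ\tilde\varphi_\sigma\,d\sigma\,ds\,dt .
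\end{align*}
Since $A_{t,T}f_T=\partial_{D_t}f_t$, the first rule in (\ref{eq:rules}) identifies the first two integrals with $I_1$ and $I_2$. The third one is $I_3$. For $0<\rho<\rho'\le R$, Cauchy's estimate gives
$$\|A_{s,t}u\|_\rho\le\frac{\|D_s\|_R}{\rho'-\rho}\,\|u\|_{\rho'} .$$
Using radii which increase from $r$ in steps of $(R-r)/3$, we obtain
$$\|I_j\|_r\le\Big(\frac{3}{R-r}\Big)^j\,\|f_T\|_R\,|D|^j,\qquad j=1,2,3.\qedhere$$
\end{proof}

\section{Extremal problems on $\So$}\label{sec:3}

Let $\Phi$ be holomorphic near $F=f^G$. We first collect the properties of the curvature. Fix a dense sequence $(h_i)$ in $\M$. For integers $\nu\ge2$ and $j\ge1$ put
\begin{equation}\label{eq:kappanu}
\kappa_t^{\nu,j}(V):=\inf\Big\{j^2\Re L_t(G_t-h_i)\,:\,\|j(h_i-G_t)-V\|_{1-1/\nu}<1/\nu\Big\}.
\end{equation}
The constraint is open, so the infimum does not change if $h_i$ is allowed to range over all of $\M$.

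\begin{lemma}\label{lem:kappa}
Suppose that (\ref{eq:pmp}) holds at time $t$. Then:
\begin{itemize}
\item[(a)] $\kappa_t(V)=\sup_\nu\limsup_{j\to\infty}\kappa_t^{\nu,j}(V)$.
\item[(b)] $\kappa_t$ is lower semicontinuous on $\HB$.
\item[(c)] $\kappa_t(0)=0$ and $\kappa_t(\lambda V)=\lambda^2\kappa_t(V)$ for $\lambda>0$. If $\kappa_t(V)=0$, then $\kappa_t(V+W)\le\kappa_t(W)$ for all $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mu$ be the right--hand side. Taking $\eps=1/j$ in the definition of $\kappa_t$ shows that $\mu\le\kappa_t(V)$. Suppose that $\mu<\infty$. A diagonal argument provides $g_j\in\M$ with
$$j(g_j-G_t)\to V,\qquad\limsup_{j\to\infty}j^2\Re L_t(G_t-g_j)\le\mu .$$
For $1/(j+1)<\eps\le1/j$ put $h^\eps:=G_t+\eps j(g_j-G_t)$. This family lies in $\M$ by convexity. Since $\eps j\to1$, it shows that $\kappa_t(V)\le\mu$.

(b) If $\|V'-V\|_{1-1/\nu}<1/(2\nu)$, then $\kappa_t^{\nu,j}(V)\le\kappa_t^{2\nu,j}(V')$ for all $j$, and so $\limsup_j\kappa_t^{\nu,j}(V)\le\kappa_t(V')$. Now let $V'\to V$ and take the supremum over $\nu$.

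(c) The constant family gives $\kappa_t(0)=0$, and rescaling $\eps$ gives the homogeneity. Convex combinations of admissible families show that $\kappa_t$ is convex. If $\kappa_t(V)=0$ and $0<\lambda<1$, then
$$\kappa_t(V+W)\le\lambda\,\kappa_t\Big(\frac V\lambda\Big)+(1-\lambda)\,\kappa_t\Big(\frac W{1-\lambda}\Big)=\frac{\kappa_t(W)}{1-\lambda},$$
and we let $\lambda\to0$.
\end{proof}

Since $L_t(h)$ is continuous in $(t,h)$, part (a) shows that $t\mapsto\kappa_t(V_t)$ is measurable on the set of times where (\ref{eq:pmp}) holds, whenever $t\mapsto V_t$ is Borel.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $r\in(0,1)$ and $\delta>0$ such that on $U:=\{f:\|f-F\|_r<\delta\}$ the functional $\Phi$ is holomorphic and bounded by some $M$, and such that $F$ maximizes $\Re\Phi$ on $U\cap\So$. On $U$ we have the Taylor expansion into continuous homogeneous polynomials (see \cite[Chapter 3]{Di})
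\begin{equation}\label{eq:taylor}
\Phi(F+g)=\sum_{d=0}^\infty\Phi_d(g),\qquad|\Phi_d(g)|\le M\big(\|g\|_r/\delta\big)^d ,
\end{equation}
with $\Phi_1=L$ and $\Phi_2(g)=\frac12\Phi''(g,g)$. Fix $R\in(r,1)$. We insert the formula of Theorem \ref{thm:var} into (\ref{eq:taylor}) and use the symmetry of $\Phi''$ to write $\Phi_2(I_1)$ as an integral over $\{s<t\}$. For each $T>0$, the extremality of $F$ then gives a constant $C$ such that
\begin{equation}\label{eq:basic}
\Re\int_0^TL_t(D_t)\,dt+\Re\int_0^T\!\!\int_0^tQ_{s,t}(D_s,D_t)\,ds\,dt\le C|D|^3
\end{equation}
for all $D=\tilde G-G$ as in Theorem \ref{thm:var} with $|D|$ sufficiently small. By Cauchy's estimate we may also assume that
\begin{equation}\label{eq:Qbound}
|Q_{s,t}(V,W)|\le C\,\|V\|_R\|W\|_R\qquad\text{for }0\le s\le t\le T .
\end{equation}

\medskip

(a) As $\Phi$ is nontrivial at $F$, there is a least $d\ge1$ such that $\Phi_d$ does not vanish identically on $\HO$. We claim that $d=1$.

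Let $P\in\HO$ be a polynomial with $\|P\|\le1/2$ on $\B^n$, and let $\lambda=1+i\theta$ with $|\theta|\le\sqrt3$. The Schwarz lemma gives $\|\lambda P(z)\|\le\|z\|$, so $h:=-\id+\lambda P\in\M$. Let $(\psi_\eps)_{\eps\ge0}$ be the flow of $h$. By Remark \ref{rem:facts} (c) and the rotation invariance of $\So$, the maps
$$f^\eps(z):=e^{\eps\lambda}F\big(\psi_\eps(e^{-i\eps\theta}z)\big)$$
belong to $\So$. With $v:=F-\partial_{\id}F\in\HO$ we have
$$f^\eps=F+\eps\lambda\,(v+\partial_PF)+o(\eps).$$
Since $f^\eps-F\in\HO$, it follows from (\ref{eq:taylor}) and the choice of $d$ that
$$\Re\big(\lambda^d\,\Phi_d(v+\partial_PF)\big)\le0 .$$
Suppose that $d\ge2$. As $\theta$ varies, $\arg\lambda^d$ covers an interval of length $2\pi d/3>\pi$, and hence $\Phi_d(v+\partial_PF)=0$. This expression is a polynomial in $\alpha\in\C$ when $P$ is replaced by $\alpha P$. So it vanishes for all polynomials $P\in\HO$, and by density for all $P\in\HO$. But $P\mapsto v+dF\cdot P$ maps $\HO$ onto itself. Thus $\Phi_d=0$ on $\HO$, a contradiction.

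Therefore $L(P)\ne0$ for some polynomial $P\in\HO$, and (a) follows from Remark \ref{rem:facts} (d).

\medskip

(b) Apply (\ref{eq:basic}) to $D_t=\eps\mathbf 1_E(t)(h_i-G_t)$, where $E\subseteq[0,T]$ is a Borel set, and let $\eps\to0+$. We get $\int_E\Re L_t(h_i-G_t)\,dt\le0$. As $T$, $E$ and $i$ are arbitrary, (\ref{eq:pmp}) holds for a.e.~$t$.

To see that $L_t$ is not constant on $\M$, we repeat the argument of \cite[Proposition 4.6]{Ro15}. If it were constant, then $L_t(P)=0$ for all polynomials $P\in\HO$, because $-\id+\eps P\in\M$ for small $\eps$. The domain $\varphi_t(\B^n)$ is Runge \cite{ABW}, so the maps $P\circ\varphi_t$ are dense in $\HO$. Hence so are the maps $dF\cdot[d\varphi_t]^{-1}\cdot(P\circ\varphi_t)$. Then $L=0$ on $\HO$, contrary to (a).

\medskip

(c) We may assume that $\int_0^T\kappa_t(V_t)\,dt<\infty$. Fix $\nu\ge2$ with $1-1/\nu\ge R$. Let $E_j$ be the set of those $t\in[0,T]$ at which (\ref{eq:pmp}) holds and
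$$\kappa_t^{\nu,j}(V_t)<\kappa_t(V_t)+1/\nu .$$
By Lemma \ref{lem:kappa} (a), $\mathbf 1_{E_j}\to1$ a.e.~on $[0,T]$. For $t\in E_j$ let $G^j_t$ be the first member $h_i$ of the dense sequence such that
$$\|j(h_i-G_t)-V_t\|_{1-1/\nu}<1/\nu,\qquad j^2\Re L_t(G_t-h_i)<\kappa_t(V_t)+1/\nu .$$
For all other $t$ let $G^j_t:=G_t$. Then $G^j$ is a Herglotz vector field, and $D^j:=G^j-G$ satisfies
$$\|jD^j_t-\mathbf 1_{E_j}(t)V_t\|_R\le1/\nu,\qquad|D^j|=O(1/j).$$
We multiply (\ref{eq:basic}) for $D=D^j$ by $j^2$ and use (\ref{eq:Qbound}) and $\kappa_t\ge0$. This gives, for large $j$,
$$\Re\int_0^T\!\!\int_0^t\mathbf 1_{E_j}(s)\mathbf 1_{E_j}(t)\,Q_{s,t}(V_s,V_t)\,ds\,dt\le\int_0^T\kappa_t(V_t)\,dt+\frac{C'}{\nu}+\frac{C'}{j},$$
where $C'$ does not depend on $\nu$ and $j$. Let first $j\to\infty$ and then $\nu\to\infty$.

\medskip

(d) Put $\ell(X):=L(\partial_XF)$ and
$$\mathcal B(X,Y):=L(\partial_X\partial_YF)+\Phi''(\partial_XF,\partial_YF).$$
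Then $Q_{s,t}(X,Y)=\mathcal B(\varphi_s^*X,\varphi_t^*Y)$, and (\ref{eq:rules}) shows that
\begin{equation}\label{eq:skew}
\mathcal B(X,Y)-\mathcal B(Y,X)=\ell([X,Y]).
\end{equation}
Let $a(t):=\varphi_t^*V$ and $b(t):=\varphi_t^*W$. The Loewner equation implies that $a$ is locally Lipschitz and that $\dot a(t)=\varphi_t^*[G_t,V]$ for a.e.~$t$.

Fix an integer $N$, and let $E$ be the set of $t\in I$ at which (\ref{eq:pmp}) holds and $\kappa_t(W)\le N$. Let $x\ge0$ be a $C^1$ function with compact support in $I\cap(0,T)$. We apply (c) to
$$V_t:=\dot x(t)\,V+x(t)\mathbf 1_E(t)\,W .$$
By Lemma \ref{lem:kappa} (c), the right--hand side of (c) is at most $\int_Ex^2\kappa_t(W)\,dt$. To compute the left--hand side we write
$$\varphi_t^*V_t=\dot p(t)+c(t),\qquad p:=xa,\qquad c:=x\,(\mathbf 1_Eb-\dot a).$$
Since $p(0)=p(T)=0$, Fubini's theorem gives
\begin{align*}
\int_0^T\!\!\int_0^tQ_{s,t}(V_s,V_t)\,ds\,dt=&\int_0^T\big(\mathcal B(p,\dot p)+\mathcal B(p,c)-\mathcal B(c,p)\big)\,dt\\
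&+\int_0^T\!\!\int_0^t\mathcal B(c(s),c(t))\,ds\,dt .
\end{align*}
The last term is $O\big((\int x\,dt)^2\big)$. The integral of $\mathcal B(p,\dot p)+\mathcal B(\dot p,p)$ vanishes, so (\ref{eq:skew}) yields
\begin{align*}
\int_0^T\mathcal B(p,\dot p)\,dt&=\frac12\int_0^Tx^2\,\ell([a,\dot a])\,dt,\\
\mathcal B(p,c)-\mathcal B(c,p)&=x^2\big(\mathbf 1_E\,\ell([a,b])-\ell([a,\dot a])\big).
\end{align*}
By (\ref{eq:rules}) we have $\ell([a,b])=L_t([V,W])$ and $\ell([a,\dot a])=-L_t([V,[V,G_t]])$. Altogether,
$$\int_0^Tx(t)^2\,y(t)\,dt\le C''\Big(\int_0^Tx\,dt\Big)^2,$$
where $C''$ does not depend on $x$, and $y$ is the locally bounded function
$$y(t):=\tfrac12\Re L_t\big([V,[V,G_t]]\big)+\mathbf 1_E(t)\big(\Re L_t([V,W])-\kappa_t(W)\big).$$
Here the second summand is $0$ outside $E$. Let $t_0\in E\cap(0,T)$ be a Lebesgue point of $y$. Take $x(t)=\eta^{-1/2}x_0((t-t_0)/\eta)$, where $x_0\ge0$ is a bump function with $\int x_0^2=1$. As $\eta\to0+$, the left--hand side tends to $y(t_0)$ and the right--hand side tends to $0$. So $y\le0$ a.e.~on $E\cap(0,T)$. This proves (d), since $N$ and $T$ are arbitrary and there is nothing to prove where $\kappa_t(W)=\infty$.
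\end{proof}

\section{The Koebe map and the Bieberbach problem}\label{sec:4}

In this section $n\ge2$, $F=K$ and
$$G_t=G:=(\gamma(z_1),-z_2,\ldots,-z_n),\qquad\gamma(\zeta):=-\zeta\,\frac{1-\zeta}{1+\zeta}=-\zeta+2\zeta^2+O(\zeta^3).$$
For $f\in\HB$ let $f^\flat(\zeta)$ be the first component of $f(\zeta e_1)$, where $\zeta\in\D:=\B^1$. We consider linear functionals
$$\Phi(f)=L(f)=J(f^\flat),$$
where $J$ is a continuous linear functional on $\mathrm{Hol}(\D,\C)$. With $\tau:=e^{-t}$ and $\psi_t:=k^{-1}(\tau k)$ we have $\varphi_t(\zeta e_1)=\psi_t(\zeta)e_1$. Since $K=e^tK\circ\varphi_t$, it follows that
\begin{equation}\label{eq:Lt}
L_t(f)=\tau^{-1}J\big((k'f^\flat)\circ\psi_t\big).
\end{equation}
We need the fields
$$h_\theta(z):=-\Big(z_1\frac{e^{i\theta}+z_1}{e^{i\theta}-z_1},z_2,\ldots,z_n\Big)\in\M$$
and the smooth periodic function $w_t(\theta):=\Re L_t(G-h_\theta)$. Note that $h_\pi=G$.

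The key point is that $\M$ has a direction of zero curvature at $G$, which involves the second variable.

\begin{lemma}\label{lem:flat}
Let
$$V(z):=\frac{z_1}{(1+z_1)^2}\,(z_2,-z_1,0,\ldots,0).$$
If (\ref{eq:pmp}) holds at time $t$, then $\kappa_t(V)=\kappa_t(-V)=0$.
\end{lemma}

\begin{proof}
Fix a sign and $r\in(0,1)$, and put
$$q(\zeta):=\pm\frac{\zeta}{(1+r\zeta)^2},\qquad U_r(z):=q(z_1)\,(z_2,-z_1,0,\ldots,0).$$
Then $U_r\to\pm V$ as $r\to1$. By Lemma \ref{lem:kappa} (b) it suffices to prove that $\kappa_t(U_r)\to0$.

\medskip

(i) Let $\omega$ be a polynomial such that $\omega_0:=\omega(0)$ is real and
\begin{equation}\label{eq:omega}
\Re\omega(\zeta)>|1+\zeta|^2\,(\Im q(\zeta))^2\qquad\text{for }|\zeta|=1 .
\end{equation}
Then $\Re\omega>0$ on $\overline\D$. By the Schwarz integral formula,
$$\Omega:=-(z_1\omega(z_1),\omega_0z_2,\ldots,\omega_0z_n)=\frac1{2\pi}\int_0^{2\pi}h_\theta\,\Re\omega(e^{i\theta})\,d\theta .$$
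We claim that for small $\eps>0$,
$$h^\eps:=\frac{G+\eps U_r+\eps^2\Omega}{1+\eps^2\omega_0}\in\M .$$
Clearly $h^\eps\in-\id+\HO$. We have $\Re\langle U_r(z),z\rangle=\Re\big(2i\,\overline{z_1}z_2\Im q(z_1)\big)$, so the number $-(1+\eps^2\omega_0)\Re\langle h^\eps(z),z\rangle$ is at least
\begin{equation}\label{eq:lower}
|z_1|^2\frac{1-|z_1|^2}{|1+z_1|^2}+|z_2|^2+\eps^2|z_1|^2\Re\omega(z_1)-2\eps|z_1z_2|\,|\Im q(z_1)| .
\end{equation}
By (\ref{eq:omega}) and continuity, there is $\rho<1$ such that
$$|\zeta|^2\Re\omega(\zeta)\ge|1+\zeta|^2(\Im q(\zeta))^2\qquad\text{for }\rho\le|\zeta|\le1.$$
Let $z\in\B^n$. If $|z_1|\ge\rho$, we use $1-|z_1|^2\ge|z_2|^2$ and see that (\ref{eq:lower}) is at least
$$\Big(\frac{|z_1z_2|}{|1+z_1|}-\eps\,|1+z_1|\,|\Im q(z_1)|\Big)^2\ge0 .$$
If $|z_1|\le\rho$, then (\ref{eq:lower}) is at least
$$\frac{1-\rho}2\,|z_1|^2+|z_2|^2-2\eps|z_1z_2|\max_{\overline\D}|q|,$$
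which is nonnegative once $\eps^2\max_{\overline\D}|q|^2\le(1-\rho)/2$. This proves the claim.

\medskip

(ii) We have $(h^\eps-G)/\eps\to U_r$, and $L_t(U_r)=0$ because $U_r^\flat=0$. Hence
$$\kappa_t(U_r)\le\Re L_t(\omega_0G-\Omega)=\frac1{2\pi}\int_0^{2\pi}w_t(\theta)\,\Re\omega(e^{i\theta})\,d\theta .$$
The smooth function $w_t$ is nonnegative by (\ref{eq:pmp}) and vanishes at $\pi$. So $w_t(\theta)\le C|1+e^{i\theta}|^2$, with $C$ independent of $r$. Every real trigonometric polynomial has the form $\Re\omega$ with $\omega(0)$ real, so we can let $\Re\omega$ tend uniformly to the right--hand side of (\ref{eq:omega}). For $\zeta=e^{i\theta}$ we have
$$|\Im q(\zeta)|=\frac{(1-r^2)\,|\sin\theta|}{|1+r\zeta|^4},\qquad|\sin\theta|\le|1+\zeta|\le2|1+r\zeta| .$$
It follows that
\begin{align*}
\kappa_t(U_r)&\le\frac C{2\pi}\int_0^{2\pi}|1+e^{i\theta}|^4\,(\Im q(e^{i\theta}))^2\,d\theta\\
&\le\frac{64\,C}{2\pi}\int_0^{2\pi}\frac{(1-r^2)^2}{|1+re^{i\theta}|^2}\,d\theta=64\,C\,(1-r^2).\qedhere
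\end{align*}
\end{proof}

We now combine this direction with an infinitesimal unitary rotation of $G$.

\begin{proposition}\label{prop:koebe}
Suppose that (\ref{eq:pmp}) holds for a.e.~$t$ and that condition (d) of Theorem \ref{thm:main} is satisfied. Then
\begin{equation}\label{eq:square}
\Re J\big(k^2(1-xk)^2\big)\ge0\qquad\text{for all }x\in\R .
\end{equation}
\end{proposition}

\begin{proof}
For $q,p\in\mathrm{Hol}(\D,\C)$ write $U(q,p):=(q(z_1)z_2,p(z_1),0,\ldots,0)$. Then $U(q,p)^\flat=0$, and differentiation gives
\begin{equation}\label{eq:brackets}
\begin{aligned}
{}[U(q,p),G]&=U\big((\gamma'+1)q-\gamma q',\,-p-\gamma p'\big),\\
[U(q,p),U(\tilde q,\tilde p)]^\flat&=\tilde qp-q\tilde p .
\end{aligned}
\end{equation}
The flow $R_\eps$ of $X:=U(-1,\zeta)=(-z_2,z_1,0,\ldots,0)$ consists of unitary maps. Put
$$W:=[X,G]=U(-\gamma'-1,\,-\zeta-\gamma).$$
The maps
$$R_\eps^{-1}\circ G\circ R_\eps=G+\eps W+\tfrac12\eps^2[X,W]+O(\eps^3)$$
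belong to $\M$, and $L_t(W)=0$. Hence, for a.e.~$t$,
\begin{equation}\label{eq:kW}
\kappa_t(W)\le-\tfrac12\Re L_t([X,W]).
\end{equation}
The field of Lemma \ref{lem:flat} is $V=U(q,-\zeta q)$ with $q(\zeta)=\zeta/(1+\zeta)^2$. Let
$$\chi(\zeta):=\zeta\gamma'(\zeta)+\gamma(\zeta)+2\zeta=6\zeta^2+O(\zeta^3).$$
From (\ref{eq:brackets}) we obtain
$$[X,W]^\flat=-\chi,\qquad[V,W]^\flat=q\chi,\qquad[V,[V,G]]^\flat=-q^2\chi .$$
By Lemma \ref{lem:flat} and Lemma \ref{lem:kappa} (c), condition (d) applies to $\lambda V$ and $W$ on $(0,\infty)$ for every real $\lambda$. Together with (\ref{eq:kW}) it gives
$$\Re L_t\Big(\tfrac12[X,W]+\lambda[V,W]+\tfrac12\lambda^2[V,[V,G]]\Big)\le0$$
for a.e.~$t$, and by continuity for all $t\ge0$. In view of (\ref{eq:Lt}), this says that
$$\Re J\Big(\big(k'\chi\,(1-\lambda q)^2\big)\circ\psi_t\Big)\ge0\qquad\text{for all }\lambda\in\R,\ t\ge0 .$$
Choose $\lambda=x/\tau$, divide by $6\tau^2$ and let $t\to\infty$. Since $\psi_t=\tau k+O(\tau^2)$ locally uniformly in $\D$, we arrive at (\ref{eq:square}).
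\end{proof}

Suppose that the numbers $C_j:=J(k^j)$, $j=2,3,4$, are real. Then the left--hand side of (\ref{eq:square}) is $C_2-2xC_3+x^2C_4$. Taking $x=C_2/C_3$, we see that (\ref{eq:square}) fails whenever
\begin{equation}\label{eq:crit}
C_2>0,\qquad C_3>0,\qquad C_2C_4<C_3^2 .
\end{equation}
In that case $\Phi$ is nontrivial at $K$, and Theorem \ref{thm:main} shows that $K$ is not locally extremal for $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:bieb}]
(a) Let $J(u)$ be the $m$--th Taylor coefficient of $u$, so that $\Phi=a_m$. We first verify (\ref{eq:pmp}). For $h\in\M$, the function $-h^\flat(\zeta)/\zeta$ has positive real part and equals $1$ at the origin. By the Herglotz representation and (\ref{eq:Lt}), it suffices to show that $w_t\ge0$.

As $k$ and $\psi_t$ have real coefficients, $w_t(\theta)=L_t\big(G-\frac12(h_\theta+h_{-\theta})\big)$. Moreover,
$$k'\cdot\Big(G-\frac{h_\theta+h_{-\theta}}2\Big)^\flat=k\cdot\Big(\frac{(1+\zeta)^2}{1-2\zeta\cos\theta+\zeta^2}-1\Big)=\frac{4\cos^2(\theta/2)\,k^2}{1+4\sin^2(\theta/2)\,k}.$$
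For $0<\theta<\pi$ define $\alpha\in(0,\pi)$ by $\sin^2(\alpha/2)=\tau\sin^2(\theta/2)$. Then (\ref{eq:Lt}) gives
$$w_t(\theta)=\cot^2\frac\theta2\cdot J\Big(k-\frac{\zeta}{1-2\zeta\cos\alpha+\zeta^2}\Big)=\cot^2\frac\theta2\cdot\Big(m-\frac{\sin m\alpha}{\sin\alpha}\Big)\ge0 .$$
Since $w_t$ is even and continuous, (\ref{eq:pmp}) holds for all $t\ge0$.

On the other hand,
\begin{equation}\label{eq:Cj}
J(k^j)=\binom{m+j-1}{2j-1}=\frac m{(2j-1)!}\prod_{i=1}^{j-1}(m^2-i^2).
\end{equation}
For $m\ge3$ we thus have $C_2>0$, $C_3>0$ and
$$\frac{C_2C_4}{C_3^2}=\frac{10}{21}\cdot\frac{m^2-9}{m^2-4}<1 .$$
So (\ref{eq:crit}) holds. By Proposition \ref{prop:koebe}, condition (d) is violated, and $K$ is not locally extremal for $a_m$.

\medskip

(b) If $f\in\mathcal S_2^0$, then $(f(z_1,z_2),z_3,\ldots,z_n)\in\So$, so we may assume that $n=2$. In view of (a), it suffices to find $f^{(m)}\in\mathcal S_2^0$ with $\lim_{m\to\infty}\Re a_m(f^{(m)})/m>1$.

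For $u\in\mathrm{Hol}(\D,\C)$, the function $u\circ k^{-1}$ is holomorphic in the disk of radius $1/4$ about $0$. Its Taylor coefficients $c_j(u)$ satisfy $|c_j(u)|\le8^j\max_{|\xi|=1/8}|u(k^{-1}(\xi))|$. Therefore
$$J_\infty(u):=\sum_{j=1}^\infty\frac{c_j(u)}{(2j-1)!}$$
is a continuous linear functional, and $J_\infty(k^j)=1/(2j-1)!$. It satisfies (\ref{eq:crit}), with $C_2C_4/C_3^2=10/21$. Hence there is $f\in\mathcal S_2^0$ with $\Re J_\infty(f^\flat)>J_\infty(k)=1$.

By Remark \ref{rem:facts} (c), the map $f^{(m)}:=m^2f\circ\varphi_{2\log m}$ belongs to $\mathcal S_2^0$. Near the origin, $(f^{(m)})^\flat=\sum_jc_j(f^\flat)\,m^{2-2j}k^j$. So (\ref{eq:Cj}) and dominated convergence give
$$\frac{a_m(f^{(m)})}m=\sum_{j=1}^m\frac{c_j(f^\flat)}{(2j-1)!}\prod_{i=1}^{j-1}\Big(1-\frac{i^2}{m^2}\Big)\longrightarrow J_\infty(f^\flat)\qquad(m\to\infty).\qedhere$$
\end{proof}

\section{Pontryagin's condition under side conditions}\label{sec:5}

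Let $F$ and $\Phi=L$ be as in Theorem \ref{thm:teich}, and put $b:=8/(3\sqrt3)$. Then
$$G:=-[dF]^{-1}F=-\id+2bz_2^3\,e_1.$$
We use a simple criterion. Let $h\in-\id+\HO$ be holomorphic near $\overline{\B^n}$ and let $a\ge0$. The maximum principle for the functions $\zeta\mapsto\Re\big(\langle h(\zeta z),z\rangle/\zeta\big)$, $z\in\partial\B^n$, shows that
\begin{equation}\label{eq:sphere}
\Re\langle h(z),z\rangle\le-a\ \text{ on }\partial\B^n\quad\Longrightarrow\quad\Re\langle h(z),z\rangle\le-a\|z\|^2\ \text{ on }\B^n .
\end{equation}
For a holomorphic vector field $X$ near $F(\overline{\B^n})$ define
$$N_X(z):=\Re\big\langle[dF_z]^{-1}X(F(z)),z\big\rangle,\qquad z\in\partial\B^n .$$
On the sphere, $|z_1z_2^3|\le3\sqrt3/16=1/(2b)$. Hence
$$N_{\id}(z)=-\Re\langle G(z),z\rangle=1-2b\Re(\overline{z_1}z_2^3)$$
is nonnegative, and it vanishes exactly on the circle
$$\Gamma:=\Big\{\Big(\tfrac12e^{3i\theta},\tfrac{\sqrt3}2e^{i\theta},0,\ldots,0\Big)\,:\,\theta\in\R\Big\}.$$
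In particular, $G\in\M$ and $F=f^G$.

We shall compose the Loewner chain $(e^tF)$ with a slow closed loop of polynomial maps. To first order the loop does not change $\Re\langle G(z),z\rangle$ on $\Gamma$, and to second order it pushes $G$ strictly into the ball. The next lemma provides the loop.

\begin{lemma}\label{lem:loop}
There is a piecewise linear path $Y(s)$, $0\le s\le1$, of homogeneous quadratic vector fields on $\C^n$, with $Y(0)=Y(1)=0$, which has the following property. Let $H$ be the homogeneous cubic field
$$H:=-\int_0^1dY(s)\cdot Y'(s)\,ds .$$
Then there are constants $M_1,M_2>0$ such that on $\partial\B^n$, for all but finitely many $s$,
$$N_{Y'(s)}^2\le M_1N_{\id},\qquad N_H\ge1-M_2N_{\id} .$$
\end{lemma}

\begin{proof}
Let $z\in\Gamma$ and $w=F(z)$. Then $w_1=\frac32e^{3i\theta}$ and $w_2=\frac{\sqrt3}2e^{i\theta}$. For a field $X$ with components $X_1,\ldots,X_n$ we get
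\begin{equation}\label{eq:NX}
N_X(z)=\Re\big(X_1\overline{z_1}+X_2(\overline{z_2}-3bz_2^2\overline{z_1})\big)=\frac34\Re\Big(\frac{X_1(w)}{w_1}-\frac{X_2(w)}{w_2}\Big).
\end{equation}
For $\eta\in\{1,i\}$ consider the quadratic fields
$$A_\eta(w):=w_2^2\,(\sqrt3\,\overline\eta\,e_1+\eta\,e_2),\qquad B_\eta(w):=\eta\,w_2\,w .$$
Their bracket is $[B_\eta,A_\eta]=\eta w_2A_\eta-\eta^2w_2^2\,w$. On $F(\Gamma)$ we have $\sqrt3\,w_2^2/w_1=\overline{w_2}$, so (\ref{eq:NX}) gives
$$N_{A_\eta}=N_{B_\eta}=0,\qquad N_{[B_\eta,A_\eta]}=\frac34\Big(\frac34-\Re(\eta^2w_2^2)\Big)\qquad\text{on }\Gamma .$$
If $Y=xA_\eta+yB_\eta$ and $(x,y)$ runs through a closed polygon in $\R^2$, then
$$\int dY\cdot Y'\,ds=\Big(\oint x\,dy\Big)\,[B_\eta,A_\eta].$$
We let $(x,y)$ run clockwise around the unit square, starting at the origin, first with $\eta=1$ and then with $\eta=i$. Then $H=[B_1,A_1]+[B_i,A_i]$, and $N_H=9/8$ on $\Gamma$. So $N_{\id}$ is bounded away from $0$ on the compact set $\{N_H\le1\}$, which yields $M_2$.

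The derivative $Y'(s)$ takes finitely many values. For each of them, $N_{Y'(s)}$ is smooth and vanishes on $\Gamma$. To obtain $M_1$, it is therefore enough to show that $N_{\id}\ge c\operatorname{dist}(\cdot,\Gamma)^2$ near $\Gamma$ for some $c>0$. Near $\Gamma$ we use the coordinates $\arg z_2$, $\xi:=|z_1|$, $\beta:=3\arg z_2-\arg z_1$ and $z'':=(z_3,\ldots,z_n)$ on the sphere. Then
$$\log(1-N_{\id})=\log(2b)+\log\xi+\tfrac32\log\big(1-\xi^2-\|z''\|^2\big)+\log\cos\beta .$$
This function of $(\xi,\beta,z'')$ has a negative definite Hessian at its maximum point $(\frac12,0,0)$, and the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:teich}]
(i) We check (\ref{eq:pmp}). Let $h\in\M$. The mean of $\Re\langle h(z),z\rangle$ over the circle $\rho\Gamma$, $\rho<1$, is $-\rho^2+\rho^4\Re L(h)/(2b)$. Hence $\Re L(h)\le2b=L(G)$; this bound and its proof are from \cite{Br,BR}. Since $dF_z=\id+O(\|z\|^2)$, $\varphi_t(z)=e^{-t}z+O(\|z\|^3)$ and $h-G\in\HO$, we have
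$$L_t(h-G)=L\big(e^t\,(dF\cdot(h-G))\circ\varphi_t\big)=e^{-2t}L(h-G).$$
Thus (\ref{eq:pmp}) holds for all $t\ge0$.

\medskip

(ii) We construct a second Loewner chain starting at $F$. With the notation of Lemma \ref{lem:loop}, let
$$T:=1+\frac{M_1}2,\qquad Z(s):=sH+\int_0^sdY(s')\cdot Y'(s')\,ds' .$$
Then $Z(0)=Z(1)=0$ and $Z'-dY\cdot Y'=H$. For $0\le t\le T$ and small $\eps>0$ put
$$\Psi_t:=\id+\eps Y(t/T)+\eps^2Z(t/T),\qquad g_t:=\Psi_t\circ(e^tF).$$
We have $g_0=F$ and $g_T=e^TF$, and $dg_t$ is invertible on $\overline{\B^n}$. Uniformly in $t$ (apart from finitely many values) and on compact subsets of $\C^n$,
$$[d\Psi_t]^{-1}\dot\Psi_t=\frac\eps T\,Y'(t/T)+\frac{\eps^2}T\,H+O(\eps^3).$$
Let $G^\eps_t:=-[dg_t]^{-1}\dot g_t\in-\id+\HO$ and $\sigma:=\eps e^t/T$. Then $G_t^\eps=-[dF]^{-1}(X^t\circ F)$, where, by the homogeneity of $Y'$ and $H$,
\begin{align*}
X^t(w)&=w+e^{-t}\big([d\Psi_t]^{-1}\dot\Psi_t\big)(e^tw)\\
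&=w+\sigma\,Y'(t/T)(w)+T\sigma^2H(w)+O(\eps^3).
\end{align*}
Lemma \ref{lem:loop} gives $\sigma|N_{Y'}|\le\frac12N_{\id}+\frac12M_1\sigma^2$. On $\partial\B^n$ we therefore have
$$-\Re\langle G^\eps_t(z),z\rangle=N_{X^t}\ge\Big(\frac12-M_2T\sigma^2\Big)N_{\id}+\Big(T-\frac{M_1}2\Big)\sigma^2-O(\eps^3).$$
Here $T-M_1/2=1$ and $\eps/T\le\sigma\le\eps e^T/T$. We fix $\eps$ so small that the right--hand side is at least $a:=\eps^2/(2T^2)$. By (\ref{eq:sphere}),
\begin{equation}\label{eq:squeeze}
\Re\langle G^\eps_t(z),z\rangle\le-a\|z\|^2\qquad\text{for }z\in\B^n\text{ and a.e. }t\in[0,T].
\end{equation}

\medskip

(iii) We now perturb this chain by the method of \cite{BGHK}. Let $P\in\HO$ with $\|dP_z\|\le\delta$ on $\B^n$, and put
$$\tilde g_t:=g_t+(1-t/T)P,\qquad\tilde G_t:=-[d\tilde g_t]^{-1}\big(\dot g_t-P/T\big),\qquad0\le t\le T .$$
We have $\|P(z)\|\le\delta\|z\|$, and the quantities $\|[d(g_t)_z]^{-1}\|$ and $\|\dot g_t(z)\|/\|z\|$ are bounded uniformly in $z$ and $t$. So for small $\delta$ the field $\tilde G_t\in-\id+\HO$ is well defined, and
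$$\|\tilde G_t(z)-G_t^\eps(z)\|\le C\delta\|z\|$$
with $C$ independent of $P$, $z$ and $t$. If $C\delta\le a$, then (\ref{eq:squeeze}) shows that $\tilde G_t\in\M$ for a.e.~$t\in[0,T]$. Let $\tilde\varphi_t$ solve the Loewner equation for $\tilde G$. By the definition of $\tilde G$, the Lipschitz function $t\mapsto\tilde g_t(\tilde\varphi_t(z))$ has derivative $0$ almost everywhere. Hence
$$F+P=\tilde g_0=\tilde g_T\circ\tilde\varphi_T=e^TF\circ\tilde\varphi_T ,$$
and this map lies in $\So$ by Remark \ref{rem:facts} (c).
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:bieb} gives neither a numerical value of $c$ nor the sharp bound for $|a_m|$ in $\So$. The competing maps come from time--dependent Herglotz vector fields, and we do not claim that they are starlike. The versions of the Bieberbach conjecture for starlike maps are therefore not decided here.
\end{remark}

\end{document}
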